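\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\PM}{\mathsf{pm}}
\newcommand{\HC}{\mathsf{hc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The cost of matchings and loose cycles in the semirandom model]
{The cost of perfect matchings and loose Hamilton cycles\\
in the semirandom hypergraph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the $r$-offer $s$-uniform semirandom model, a player receives
$r$ random vertices and completes them to an edge of size $s$. Molloy,
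Pra\l{}at and Sorkin built perfect matchings and loose Hamilton cycles in a
linear number of rounds when $r\le2$. We treat all $r<s$ and find how the
constant depends on $r$ and $s$. The optimal number of rounds for a perfect
matching is $\exp(r+\Theta(\Delta)+O(1))\,n/s$, where $\Delta$ has the order of
$(r/s)^2\operatorname{dist}(s,r\mathbb Z)$ and all implied constants are
absolute. The same holds for loose Hamilton cycles up to a factor $r^2$. When
$r$ divides $s$, the optimal number of rounds for a perfect matching is
$(\ee^{r-1}+O(r^3))\,n/s$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The model}
When edges arrive uniformly at random, a spanning structure has to wait for the
last isolated vertex to disappear, which takes order $n\ln n$ steps. The
semirandom process, proposed by Michaeli and introduced in~\cite{BHKPSS}, gives
a player control over part of each edge. We study its hypergraph version,
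from~\cite{BMPR}.

Fix $1\le r<s$. The \textbf{$r$-offer $s$-uniform semirandom model} starts from
the empty hypergraph on $[n]$. In each \textbf{round} the player sees an
\textbf{offer}, a uniformly random $r$-set independent of the past, and adds an
$s$-set containing it as an edge. A \textbf{strategy} may use the whole history
and private randomness. To \emph{ignore} an offer is to complete it arbitrarily.

The player's \textbf{target} is either a perfect matching, with $N=n/s$ edges,
or a loose Hamilton cycle, with $N=n/(s-1)$ edges. The latter is a cyclic
sequence of edges covering $[n]$ in which consecutive edges share one vertex
and all other pairs are disjoint. We always assume that $N$ is an integer.

\subsection{Our contribution}
Molloy, Pra\l{}at and Sorkin~\cite{MPS} proved that for $s\ge3$ and $r\le2$
either target can be built in $C(s)\,n$ rounds. We give upper and lower bounds
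for every $r<s$, with constants depending on neither parameter.

The main term has a simple explanation. If $r$ divides $s$, the player can glue
the vertices into groups of size $s/r$ and answer an offer with the union of
the $r$ groups it meets. This produces a random $r$-uniform hypergraph on the
groups, whose expected number of perfect matchings becomes large after about
$\ee^{r-1}N$ rounds. That hypergraph still has isolated vertices. We show that
the player can nevertheless finish at a lower-order cost, and that no strategy
does asymptotically better.

One might then expect $\Theta(\ee^rN)$ rounds to be the answer for all $s$.
This is false. If an edge cannot be divided evenly among its offered vertices,
every strategy pays for the imbalance, and the penalty can be exponential
in~$r$.

\subsection{Our results}
An event holds \textbf{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$
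with $r,s$ fixed. Let $\PM(r,s)$ be the infimum of all $d$ such that some
strategy a.a.s.\ builds a perfect matching within $dN$ rounds. Define
$\HC(r,s)$ in the same way for loose Hamilton cycles.

Let $\Pi(r,s)$ be the largest product of $r$ positive integers with sum $s$,
and put
\[
 \Delta=\Delta(r,s)=\ln\frac{(s/r)^r}{\Pi(r,s)} .
\]
If $s=ar+j$ with $0\le j<r$, then $\Pi(r,s)=a^{r-j}(a+1)^j$. The error formula
for linear interpolation of the logarithm gives $\Delta=j(r-j)/(2r\xi^2)$ for
some $\xi\in[a,a+1]$, so
\begin{equation}\label{Delta}
 \frac{\min\{j,r-j\}}{16a^2}\le\Delta\le\frac{\min\{j,r-j\}}{2a^2}
 \le\frac{r^3}{s^2}.
\end{equation}
Also $\Delta<0.06\,r$: for $a=1$ maximise $\ln(1+y)-y\ln2$, and for $a\ge2$ use
$\Delta\le r/32$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $1\le r<s$,
\[
 c\,\ee^{r+c\Delta}\le\PM(r,s)\le C\,\ee^{r+\Delta+4\sqrt\Delta}.
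\]
\end{theorem}

Thus $\PM(r,s)=\Theta(\ee^r)$ if and only if $\Delta$ is bounded. This covers
all $s\ge r^{3/2}$, and all $s$ within a bounded distance of a multiple of $r$.
On the other hand, for large even $r$, uniformity $5r/2$ requires exponentially
more rounds than either $2r$ or $3r$. When $\Delta=0$ we obtain the constant
asymptotically.

\begin{theorem}\label{sharp}
For all $1\le r<s$ we have $\PM(r,s)\ge\ee^{r-1}$. If $r$ divides $s$, then
\[
 \PM(r,s)=\ee^{r-1}+O(r^3),
\]
with an absolute implied constant.
\end{theorem}

The same methods apply to cycles.

\begin{theorem}\label{cycles}
There are absolute constants $c,C>0$ such that, for all $1\le r<s$,
\[
 c\,r^{-2}\,\ee^{r+c\Delta}\le\HC(r,s)\le C\,\ee^{r+\Delta+4\sqrt\Delta}.
\]
\end{theorem}

We do not determine the coefficient of $\Delta$ in the exponent, which we
expect to be $1$, nor the correct power of $r$ for cycles. Also, the strategies
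of~\cite{MPS} are efficient, whereas ours use exhaustive search between rounds.

\subsection{Outline}
Section~\ref{background} describes related work. Section~\ref{lemmas} sketches
the strategy and proves the lemmas it needs. Section~\ref{strategy} proves the
upper bounds, for both targets together, and Section~\ref{lower} proves the
lower bounds.

\section{Background}\label{background}

For graphs ($r=1$, $s=2$), every spanning graph of bounded degree can be built
in linear time~\cite{BGHK}. Optimal constants are hard to find even there. A
perfect matching needs between $0.932n$ and $1.206n$ rounds~\cite{GMP}, and a
Hamilton cycle between $1.265n$ and $1.818n$ rounds~\cite{FGMPS}. For
hypergraphs, fixed subgraphs are studied in~\cite{BMPR,BPR}.

The closest work is~\cite{MPS}. Its strategies glue some vertices together, so
that an offered pair becomes an edge of an auxiliary bipartite graph, and they
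finish by Hall's theorem. We keep the idea of gluing. For $r\ge3$ the auxiliary
object is a hypergraph, and we need another way to finish.

As noted in~\cite{MPS}, the player can also simulate the random hypergraph in
which each vertex picks a bounded number of edges. Devlin and Kahn~\cite{DK}
found perfect fractional matchings in that model. By a first-moment
calculation, however, it needs at least of order $\ee^sn/s$ edges to contain a
perfect matching, so this route cannot give bounds independent of $s$. The
constant $\ee^{r-1}$ is also, asymptotically, the degree at which random regular
$r$-uniform hypergraphs acquire perfect matchings~\cite{CFMR}.

Our upper bounds use the fragmentation method of Alweiss, Lovett, Wu and
Zhang~\cite{ALWZ} and Frankston, Kahn, Narayanan and Park~\cite{FKNP}.
Lemma~\ref{sprinkle} is a version of their spread lemma, and its proof is the
planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Spread
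bounds that improve on small sets were exploited in~\cite{KNP,Spiro}.
Conditioning on a maximal set, as in Lemma~\ref{fixing}, is a standard device
from~\cite{ALWZ,KZ}. Shrinking a reserve in stages is the idea of iterative
absorption~\cite{KKO}, which was combined with spread measures in~\cite{SSS}.
The lower bound reveals a random matching in random order, as in
Radhakrishnan's entropy proof of Br\'egman's theorem~\cite{Rad}. We prove all
the versions we use.

\section{Outline, and lemmas on spread sets and gaps}\label{lemmas}

The strategy maintains a probability distribution on nearly complete targets.
Apart from a small fixed part $Y$, the uncovered portion is well spread over
the vertex set.

\textbf{Phase 1} creates such a distribution, with a small fraction $\eta_0$ of
the edges missing. It accounts for the main term of the cost.

\textbf{Phase 2} repeatedly reduces the missing fraction from $\eta$ to
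$\eta^2$. Offered vertices cover the spread portion, while chosen vertices
cover $Y$. Such a stage costs roughly $\sqrt\eta\,N$ rounds. These costs are
summable, which removes the logarithmic factor of the spread lemma.

\textbf{Phase 3} finishes once $\eta$ is polynomially small in $n$.

\medskip

Throughout, $c$ and $C$ denote positive absolute constants that may change from
line to line, and the constants in $O(\cdot)$ are absolute. We take $n$ large
in terms of $r,s$, and omit the rounding of quantities that tend to infinity.
We write $x^S=\prod_{\omega\in S}x(\omega)$ and
$(v)_j=v(v-1)\cdots(v-j+1)$, and we often use $(v)_j\ge(v/\ee)^j$ for $j\le v$.
Put
\[
 k=r+1,\qquad \kappa=(4\ee k)^k,\qquad \eta_0=\ee^{-C_0k^3},\qquad
 \rho(\eta)=\eta^{1-1/(2k)},
\]
where $C_0$ is a sufficiently large absolute constant.

\subsection{Sprinkling}
A random set $A$ is \emph{$\rho$-spread} if $\Pr(S\subseteq A)\le\rho^{|S|}$
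for all $S$. A \emph{sample of intensity $p$} from a finite set $\Omega$
contains, independently for each $\omega\in\Omega$, a Poisson number of copies
of $\omega$ with mean $p(\omega)$.

\begin{lemma}[sprinkling]\label{sprinkle}
Let $L_0\ge\dots\ge L_T\ge0$ be integers, let $A$ be a random subset of
$\Omega$ with $|A|\le L_0$, and let $p_1,\dots,p_T\colon\Omega\to(0,\infty)$.
Suppose that
\[
 \sum_{S\subseteq B,\ |S|>L_i}\frac{\Pr(S\subseteq A)}{p_i^S}\le\sigma_i
\]
whenever $|B|\le L_{i-1}$ and $\Pr(B\subseteq A)>0$, where $\sigma_i>0$. Then,
with probability at least $1-2\sum_i\sqrt{\sigma_i}$, a sample of intensity
$\sum_ip_i$ contains all but at most $L_T$ elements of some possible value
of~$A$.
\end{lemma}

\begin{proof}
We expose independent samples of intensities $p_1,\dots,p_T$. Before step $i$
we have a measure $\mu$, of mass at most $1$, on sets of size at most
$L_{i-1}$, such that $\mu\{B:B\supseteq S\}\le\Pr(S\subseteq A)$ for all $S$.
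Initially $\mu$ is the law of $A$.

Let $p=p_i$, and let $V\in\mathbb Z_{\ge0}^\Omega$ record the multiplicities in
the $i$th sample. Put $Z(y)=\sum_B\mu(B)y^B/p^B$. Since
$\Pr(V+\mathbf 1_B=y)=\Pr(V=y)\,y^B/p^B$, we have
\[
 \sum_B\mu(B)\Pr\bigl(Z(V+\mathbf 1_B)\le\sqrt{\sigma_i}\bigr)
 =\E\bigl[Z(V)\,\mathbf 1\{Z(V)\le\sqrt{\sigma_i}\}\bigr]\le\sqrt{\sigma_i}.
\]
Expanding the products gives $Z(V+\mathbf 1_B)=\sum_{S\subseteq B}Z_S$, where
\[
 Z_S=\sum_{B'\supseteq S}\mu(B')\,\frac{V^{B'\setminus S}}{p^{B'}},
 \qquad \E Z_S\le\frac{\Pr(S\subseteq A)}{p^S}.
\]
Call $B$ lost if $Z_S=0$ for all $S\subseteq B$ with $|S|\le L_i$. By Markov's
inequality, a set $B$ in the support of $\mu$ is lost and has
$Z(V+\mathbf 1_B)>\sqrt{\sigma_i}$ with probability at most $\sqrt{\sigma_i}$.
So the expected mass of the lost sets is at most $2\sqrt{\sigma_i}$.

Delete the lost sets, and move the mass of every other $B$ to one
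$S\subseteq B$ with $|S|\le L_i$ and $Z_S>0$. The new measure is as required
for step $i+1$. Each set in its support, together with the $i$th sample, covers
a set in the support of $\mu$. Hence the conclusion holds if the final measure
is nonzero, and its expected mass is at least $1-2\sum_i\sqrt{\sigma_i}$.
\end{proof}

Given a goal $t\ge0$ and $K\ge4$, a \emph{halving step with weight $x$} takes
$L_i=\max\{t,\lfloor L_{i-1}/2\rfloor\}$ and $p_i=Kx$. If
$\Pr(S\subseteq A)\le x^S$ for $L_i<|S|\le L_{i-1}$, then the sum in the lemma
is at most $2^{L_{i-1}}K^{-L_i-1}$, so we may take
\begin{equation}\label{halving}
 \sigma_i=(4/K)^{t+1}.
\end{equation}
We use $K=16$ unless we say otherwise.

Suppose that the player follows one rule for a Poisson number of rounds with
mean $m$, and that in each round the rule builds the object $\omega$ with
probability at least $p(\omega)/m$. The objects built then contain a sample of
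intensity $p$, and we say that this sample \emph{costs} $m$. All our costs are
deterministic, so the total number of rounds is a.a.s.\ at most $1+o(1)$ times
their sum.

\subsection{Designs and gaps}
A \emph{design} for a perfect matching consists of the following data. The
vertices are partitioned into \emph{atoms}, and the atoms into \emph{classes},
with all atoms of a class having the same size. There are $N$ \emph{frames}.
Each has a \emph{type}, which is a sequence of classes whose atom sizes sum to
$s$. The entries of this sequence are the \emph{slots} of the frame. Every
class has as many atoms as it has slots in all the frames together.

A design for a loose cycle differs as follows. There are $N$ \emph{link}
vertices, each belonging to two atoms, an \emph{out-port} and an
\emph{in-port} (regarded as distinct even if both are singletons). Each port
contains exactly one link. The out-ports form one class and the in-ports form
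one or more classes. Every type starts with the class of out-ports, ends with a
class of in-ports, and has no other ports.

All our designs have these properties:
\begin{itemize}
\item every type has at most $k$ slots, every atom has at least $s/(3k)$
vertices, and every class has at least $\ee^{-k}N$ atoms;
\item a distinguished type $\theta_0$ has exactly $k$ slots and at least
$\ee^{-k}N$ frames.
\end{itemize}

Let $s_1,\dots,s_k$ be the atom sizes in $\theta_0$. A \emph{block of index
$i$} is a set of $s_i$ vertices, tagged with $i$. It is \emph{standard} if it
is an atom of the $i$th class of $\theta_0$. Let $X$ be the set of standard
blocks, so that $|X|\le k^2N$. A \emph{split edge} is a sequence of disjoint
blocks of indices $1,\dots,k$.

A \emph{gap of size $h$} is a copy of the target on $[n]$ in which $h$ edges
are declared \emph{open} and given as split edges, while all other edges have
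been built by the player. A cycle is given a direction, and an open edge must
meet its predecessor in its first block and its successor in its last block. We
use the same letter for a gap and for the set of its $kh$ blocks.

The player's hypergraph is \emph{$\eta$-ready} if there are a fixed set $Y$ of
at most $\eta N/(4k)$ blocks and a random gap $G$, of size between $\eta N$ and
$2\eta N$, such that $G\setminus Y$ is a $\rho(\eta)$-spread subset of $X$.
This is a property of the hypergraph, so the player can test it and find $Y$.
We will establish it by means of an imaginary sample $Q$ of blocks.

\begin{lemma}[fixing]\label{fixing}
Let $N^{-1/4}\le\eta\le\eta_0$ and $t=\eta^2N$, and fix the player's
hypergraph. Let $\mathcal F$ be a family of at most $(2\ee k/\eta^2)^{kt}$
sets, each of at most $kt$ blocks. Let $Q$ be a sample from $X$ of intensity at
most $\rho(\eta)/\ee$. Suppose that, with probability at least $1/2$, some gap
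of size between $\eta N$ and $2\eta N$ is contained in $Q\cup F$ for some
$F\in\mathcal F$. Then the hypergraph is $\eta$-ready.
\end{lemma}

The bound on $|\mathcal F|$ is at least the number of ways to choose at most
$kt$ objects out of $2k^2N$.

\begin{proof}
Write $\rho=\rho(\eta)$. Some single $F$ works on an event $\mathcal E$ of
probability at least $1/(2|\mathcal F|)$. Choose an inclusion-maximal
$S_0\subseteq X$ with $\Pr(S_0\subseteq Q\mid\mathcal E)\ge\rho^{|S_0|}$. Then
$\rho^{|S_0|}\le2|\mathcal F|(\rho/\ee)^{|S_0|}$, so
$|S_0|\le\ln(2|\mathcal F|)$. Condition on $\mathcal E$ and on
$S_0\subseteq Q$. By maximality, $Q\setminus S_0$ is now $\rho$-spread. Let
$G\subseteq Q\cup F$ be a gap of the required size and put $Y=F\cup S_0$. Then
$G\setminus Y\subseteq Q\setminus S_0$, and
$|Y|=O(k\eta^2N\ln(k/\eta))\le\eta N/(4k)$.
\end{proof}

\begin{lemma}[regrouping]\label{regroup}
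Let $G$ be a gap of size $h\ge8k$, let $Y$ be a set of at most $h/(4k)$ blocks,
and let $0\le\ell\le h/2$. There is a random gap with the same blocks, having
$\ell$ marked open edges, with the following properties. No open edge has two
blocks in $Y$, and no marked edge has any. If $A$ consists of the unmarked open
edges and of the individual blocks of the marked edges, then
\[
 \Pr(S\cup S'\subseteq A)\le(\kappa h^{-r})^{|S|}\,(3\kappa\ell/h)^{|S'|}
\]
for every set $S$ of split edges and every set $S'$ of blocks.
\end{lemma}

\begin{proof}
Order the open edges cyclically: along the cycle if the target is a cycle, and
arbitrarily otherwise. Tie the last block of each to the first block of the
next. For a cycle, a tied pair stands for the path of built edges, possibly
trivial, between its two blocks. We now have $r$ kinds of \emph{objects}, with
$h$ of each kind: the tied pairs, and the blocks of each index $2,\dots,k-1$.

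Place the objects of each kind bijectively in the positions $\mathbb Z_h$. Form
a new open edge at $p$ from the index-$1$ block of the pair at $p$, the single
blocks at $p$, and the index-$k$ block of the pair at $p+1$. Every placement
gives a gap.

Call an object special if it includes a block of $Y$. Allot
$\lceil h/(4k)\rceil$ positions to each kind, with all allotted positions
distinct and no two adjacent. For each kind independently, inject its special
objects uniformly into its allotted positions. Then place its other objects
uniformly in the positions not taken by these. No new edge has two blocks in
$Y$. Any $j$ given objects receive given positions with probability at most
$(4\ee k/h)^j$.

Let $M$ be the set of new open edges. A set $S$ that can be a proper subset of
$M$ is divided by the ties into chains. A chain of $i$ edges involves $1+ri$
objects, and there are at most $h$ choices for their positions. As
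$h(4\ee k/h)^{1+ri}\le(\kappa h^{-r})^i$, we get
\begin{equation}\label{Mspread}
 \Pr(S\subseteq M)\le(\kappa h^{-r})^{|S|}.
\end{equation}
This also holds if $|S|=h$, when the probability is at most
$h(4\ee k/h)^{rh}$.

At least $h/2$ edges of $M$ avoid $Y$. Mark $\ell$ of them uniformly at random.
If $S\cup S'\subseteq A$, then $|S'|\le k\ell$, and the marked edges partition
$S'$. A given partition into $j$ parts extends to $j$ split edges in at most
$h^{kj-|S'|}$ ways. These edges are not in $S$. By \eqref{Mspread}, the
partition contributes at most
\[
 h^{kj-|S'|}(\kappa h^{-r})^{|S|+j}(2\ell/h)^j
 =(\kappa h^{-r})^{|S|}\,h^{-|S'|}(2\kappa\ell)^j .
\]
Each element of $S'$ in turn either starts a part or joins an earlier one. So
the sum of $(2\kappa\ell)^j$ over all partitions is at most
$(2\kappa\ell+|S'|)^{|S'|}\le(3\kappa\ell)^{|S'|}$.
\end{proof}

\section{Strategy and Analysis}\label{strategy}

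\subsection{Phase 1: A spread gap}\label{phase1}
We first consider an arbitrary design. An \emph{item} of type $\theta$ is a
sequence of disjoint atoms from the classes of $\theta$. To build it is to add
its union as an edge.

Fill the slots of each class with its atoms by a uniformly random bijection,
independently for different classes. For a matching design this gives a perfect
matching. For a cycle design, passing from the link in a frame's out-port to
the link in its in-port defines a uniformly random permutation of the links. We
condition on this permutation being a single cycle, an event of probability
$1/N$, and obtain a loose Hamilton cycle.

Put $\ell=\eta_0N$ and $t=\eta_0^2N$, and mark $\ell$ fixed frames of type
$\theta_0$. Let $A$ consist of the items in the unmarked frames and of the
standard blocks in the marked frames. Then $|A|\le2N$. For an item $e$ of type
$\theta=(\cC_1,\cC_2,\dots)$, a type with $N_\theta$ frames, set
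$x(e)=N_\theta/\prod_i|\cC_i|$. For a standard block $y$ from class $\cC$, set
$x(y)=\ell/|\cC|\le\ee^k\eta_0$. Suppose that $S$ can be a subset of $A$, and
that it uses $n_\cC$ atoms of class $\cC$. Choosing a frame for each element of
$S$ gives
\begin{equation}\label{plan}
 \Pr(S\subseteq A)\le N\,x^S\prod_\cC\frac{|\cC|^{n_\cC}}{(|\cC|)_{n_\cC}} .
\end{equation}
We only use this for $|S|>t$, where $N\le2^{|S|}$.

\begin{claim}\label{start}
Suppose that $p\le C\ee^kx$ and that a sample of items and blocks of intensity
$p$ a.a.s.\ contains all but at most $t$ elements of some possible value of
$A$. If the player builds the items of such a sample, the hypergraph is a.a.s.\
$\eta_0$-ready.
\end{claim}

\begin{proof}
The blocks of the sample form a set $Q$, independent of the items, of intensity
at most $C\ee^{2k}\eta_0\le\rho(\eta_0)/\ee$. By Markov's inequality, the items
are a.a.s.\ such that a suitable value of $A$ exists with probability at least
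$1/2$ over $Q$. Given this value, declare open the marked frames and the at
most $t$ unbuilt items.

The unbuilt items need not have type $\theta_0$, so we cut their vertices into
blocks afresh, by a rule depending only on the set of their atoms. For a cycle,
the rule puts the link of each out-port in its own block of index $1$, and the
link of each in-port in its own block of index $k$. Reassemble the blocks into
split edges, keeping together the two links of each item. Only vertices other
than links have moved, so we have a gap of size between $\ell$ and $\ell+t$.

The new blocks and the marked blocks outside $Q$ form a set $F$ of size at most
$kt$. It is determined by at most $kt$ atoms and standard blocks, and there are
at most $kN+k^2N\le2k^2N$ such objects in all. Lemma~\ref{fixing} applies.
\end{proof}

We now choose the design. Allowing several types lets the chosen atom absorb
the fluctuation in the total size of the offered atoms.

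\begin{claim}\label{design}
For either target there is a design in which one class fills at least $k/10$
slots of every type, and in which a sample of items of intensity $x$ costs
$O(\ee^{\Delta+4\sqrt\Delta})N$.
\end{claim}

\begin{proof}
Let $b=\lfloor s/k\rfloor\ge s/(2k)$. If $r=1$, use one type with two classes,
of atom sizes $b$ and $s-b$. When the offer lies in a first atom, choose the
second atom uniformly. Each item is built with probability at least
$b/(sN^2)\ge x(e)/(4N)$, as required.

Now let $r'=r-1\ge1$, and write $s'=s-2b=a'r'+j'$ with $0\le j'<r'$. Note that
$a'\ge b$. Put $u=\max\{1,\lfloor\sqrt{\min\{j',r'-j'\}}\rfloor\}$. For each
integer $i$ with $j'-u<i\le j'$, take $N/u$ frames with the following slots:
\begin{itemize}
\item one \emph{first} atom, of size $b$;
\item $i$ \emph{large} atoms, of size $a'+1$, and then $r'-i$ \emph{small}
atoms, of size $a'$;
\item one \emph{last} atom, of size $b+j'-i$.
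\end{itemize}
The first, large and small atoms form three classes (there are no large atoms
if $j'=0$), and the last atoms form one class for each $i$. For a cycle, the
first and last atoms are the ports. Any type can serve as $\theta_0$. There are
$\bar\imath N$ large atoms and $(r'-\bar\imath)N$ small atoms, where
$\bar\imath=j'-(u-1)/2$. If $k\le10$, the first class fills enough slots. If
$k>10$, the small class does so when $j'\le r'/2$, and the large class does so
otherwise, since $i\ge j'/2$.

Suppose that the offer meets one first atom, $i$ large atoms and $r'-i$ small
atoms, for an admissible $i$. The player orders the large atoms and the small
atoms at random, chooses a last atom uniformly from the class for $i$, and
builds the result if it is an item. Other offers are ignored. As $n\le sN$, a
given item $e$ is built with probability at least
\[
 r\binom{r'}i\frac{b\,(a'+1)^i(a')^{r'-i}}{(sN)^r}\cdot\frac uN
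 =\frac{x(e)}N\cdot\frac{rb}s\cdot
 u\Pr\Bigl(\operatorname{Bin}\bigl(r',\tfrac{\bar\imath}{r'}\bigr)=i\Bigr)\cdot
 \frac{\Pi(r',s')}{(s/r')^{r'}}\cdot\Bigl(\frac{a'}{a'+1}\Bigr)^{j'-i}.
\]

We bound the four factors after $x(e)/N$. The first is at least $1/4$. The
second equals $1$ if $j'=0$. Otherwise $1\le i<r'$, both $i(r'-i)/r'$ and
$\bar\imath(r'-\bar\imath)/r'$ lie in $[u^2/4,8u^2]$, and
$|i-\bar\imath|\le u/2$. Stirling's formula then shows that the second factor
is at least $c$.

For $y\ge s'$ we have $\Pi(r',y+1)\le(1+1/b)\Pi(r',y)$. Hence
\[
 \Pi(r,s)\le\lceil s/r\rceil\,\Pi(r',s)\le2\ee^2(s/r)\,\Pi(r',s').
\]
Since $(r'/r)^{r'}\ge1/\ee$, the third factor is at least $\ee^{-\Delta-4}$. In
particular $\Delta(r',s')\le\Delta+4$. Applying \eqref{Delta} to $(r',s')$
gives $(j'-i)/a'\le4\sqrt{\Delta+4}$, so the fourth factor is at least
$\ee^{-4\sqrt\Delta-8}$.
\end{proof}

With this design, \eqref{plan} gives $\Pr(S\subseteq A)\le(2\ee^kx)^S$. If
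$|S|\le N/100$, then $S$ uses at most a tenth of the class singled out in
Claim~\ref{design}. Each atom of that class then contributes at most $10/9$,
rather than $\ee$, to the product in \eqref{plan}. For such $S$ we therefore
have $\Pr(S\subseteq A)\le(2\ee^{0.92k}x)^S$.

Apply Lemma~\ref{sprinkle} with eight halving steps of weight $2\ee^kx$, which
bring $2N$ below $N/100$. Continue with $O(k^3)$ halving steps of weight
$2\ee^{0.92k}x$, down to $t$. The total intensity is $O(\ee^k)x$, and the
failure probability is $o(1)$ by \eqref{halving}. By Claims~\ref{start}
and~\ref{design}, the hypergraph a.a.s.\ becomes $\eta_0$-ready at cost
\begin{equation}\label{cost1}
 O\bigl(\ee^{r+\Delta+4\sqrt\Delta}\bigr)N .
\end{equation}

\subsection{Phase 2: Shrinking the gap}
Phases 2 and 3 work for any design. Suppose that the hypergraph is
$\eta$-ready, where $N^{-1/4}\le\eta\le\eta_0$, as witnessed by $Y$ and $G$.
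Write $\rho=\rho(\eta)$. Apply Lemma~\ref{regroup} to the random gap $G$, with
some $\ell\le\eta^2N$, to get a random set $A$. Its elements are standard
blocks, and split edges whose blocks lie in $X\cup Y$ with at most one in $Y$.
For $S\subseteq A$ to occur, the blocks involved in $S$ must be distinct and
must lie in $G$. Since $G\setminus Y$ is $\rho$-spread, we have
$\Pr(S\subseteq A)\le x^S$, where now
\[
 x(e)=\kappa(\eta N)^{-r}\rho^{|e\setminus Y|}\ \text{ for split edges},
 \qquad x(y)=3\kappa\eta\rho\ \text{ for blocks}.
\]

\begin{claim}\label{cheap}
A sample of split edges of intensity $x$ costs
$\ee^{O(k\ln k)}\sqrt\eta\,N$.
\end{claim}

\begin{proof}
Let $g=1$ on $Y$ and $g=\rho$ on $X\setminus Y$, so that
$\sum_yg(y)\le2k^2\rho N$. In each round the player selects the block $y$ with
probability $g(y)/(2k^2\rho N)$ and orders the offer at random. Suppose that the
offered vertices lie, in order, in standard blocks of the $r$ indices other
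than that of $y$. If these blocks and $y$ are disjoint, the player builds their
union. In all other cases the offer is ignored.

Given $e$, let $y$ be its block in $Y$, or its last block if it has none in
$Y$. Then $x(e)=\kappa(\rho/(\eta N))^rg(y)$, and $e$ is built with probability
at least $g(y)(3kN)^{-r}/(2k^2\rho N)$. The ratio of these two quantities is
$2k^2\kappa(3k)^r\rho^k\eta^{-r}N$, and $\rho^k\eta^{-r}=\sqrt\eta$.
\end{proof}

While $\eta\ge N^{-1/8}$, perform the following stage. Take $\ell=\eta^2N$ and
$t=\eta^4N\ge\sqrt N$. As $|A|\le N$, we reach $t$ in $T=O(\ln(1/\eta))$
halving steps of weight $x$. The player builds a sample of split edges of
intensity $16Tx$. The corresponding sample $Q$ of blocks has intensity
\[
 48T\kappa\eta\rho=48T\kappa\,\eta^{1/(2k)}\rho(\eta^2)\le\rho(\eta^2)/\ee ,
\]
because $\eta\le\eta_0$.

By Lemma~\ref{sprinkle}, \eqref{halving} and Markov's inequality, the built
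edges have the following property, except with probability $O(T2^{-t})$. With
probability at least $1/2$ over $Q$, some possible value of $A$ has all but at
most $t$ of its elements built or in $Q$. Its marked edges and its unbuilt
edges then form a gap of size between $\ell$ and $\ell+t$. This gap lies in
$Q\cup F$, for a set $F$ of at most $kt$ blocks of $X\cup Y$. By
Lemma~\ref{fixing}, applied with $\eta^2$, the hypergraph is now
$\eta^2$-ready.

There are $O(\ln\ln N)$ stages, so a.a.s.\ all of them succeed. By
Claim~\ref{cheap} and the choice of $\eta_0$, their total cost is at most
\[
 \sum_{\eta\in\{\eta_0,\eta_0^2,\eta_0^4,\dots\}}
 \ee^{O(k\ln k)}\sqrt\eta\,\ln(1/\eta)\,N\le N .
\]

\subsection{Phase 3: Closing the gap}
Now $N^{-1/4}\le\eta<N^{-1/8}$. Take $\ell=0$, so that building any possible
value of $A$ completes the target. Use $T=O(\ln N)$ halving steps of weight
$x$, with $t=0$ and $K=\ln^3N$. By \eqref{halving} the failure probability is
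at most $4T/\sqrt K=o(1)$, and by Claim~\ref{cheap} the cost is $o(N)$.

Together with \eqref{cost1}, this proves the upper bounds in
Theorems~\ref{main} and~\ref{cycles}.

\subsection{The constant when $r$ divides $s$}
We prove the upper bound in Theorem~\ref{sharp} by changing Phase~1. Let $s=qr$
with $q\ge2$. We may assume that $r\ge10$, since \eqref{cost1} covers
smaller~$r$.

Use a class of \emph{whole} atoms, of size $q$, and two classes of \emph{half}
atoms, of sizes $\lfloor q/2\rfloor\ge q/3$ and $\lceil q/2\rceil$. There are
$N_0=\ee^{-r}N$ frames of type $\theta_0$, consisting of a half atom, $r-1$
whole atoms and a half atom of the other class. The remaining $N_1=N-N_0$
frames have the \emph{main} type, consisting of $r$ whole atoms. Let
$v=rN-N_0$ be the number of whole atoms, and define $A$, $x$ and $t$ as in
Section~\ref{phase1}.

If the offer meets $r$ whole atoms, the player orders them at random and builds
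their union. Each main item appears with probability at least $(rN)^{-r}$,
while $x(e)=N_1/v^r\le N(rN)^{-r}$ by Bernoulli's inequality. So intensity $x$
on the main items costs $N$. If the offer meets a first half atom and $r-1$
whole atoms, the player orders the whole atoms at random and chooses the other
half atom uniformly. Each item of type $\theta_0$ appears with probability at
least $r/(3N_0(rN)^r)$, while $x(e)=1/(N_0v^{r-1})\le2/(N_0(rN)^{r-1})$. So
intensity $x$ on these items costs $6N$.

For the first step of Lemma~\ref{sprinkle}, take $L_1=3N/r$. Let
$p_1=\ee^{r-1+\eps}x$ on main items, where $\eps=2rk\ee^{-r}$, and let $p_1=x$
elsewhere. Each possible value of $A$ has $N_1$ main items and at most $kN_0$
other elements. Let $S$ be a subset of such a value, with $j=yN_1$ main items.
Exposing the frames of type $\theta_0$ first, we get
\[
 \frac{\Pr(S\subseteq A)}{x^S}
 \le\ee^{kN_0}\frac{(N_1)_j}{(rN_1)_{rj}}\Bigl(\frac{(rN)^r}{N_1}\Bigr)^j
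 \le\exp\Bigl((r-1)N_1\bigl[y+(1-y)\ln(1-y)\bigr]+2kN_0+o(N)\Bigr),
\]
by Stirling's formula and $(N/N_1)^{rj}\le\ee^{rN_0}$. There are at most
$\binom{N_1}j2^{kN_0}$ such subsets $S$. Their total contribution to $\sigma_1$
is thus at most
\[
 \exp\Bigl(N_1\bigl[-y\ln y+(r-2)(1-y)\ln(1-y)\bigr]-\eps j+3kN_0+o(N)\Bigr).
\]
If $|S|>L_1$, then $j\ge2N/r$. The expression in square brackets is then at
most $(1-y)(1-(r-2)y)\le0$, and $\eps j\ge4kN_0$. So we may take
$\sigma_1=o(1)$.

A set $S$ with $|S|\le L_1$ uses at most $3N\le3v/(r-1)$ whole atoms, and each
of its elements uses at most two half atoms. Hence \eqref{plan} gives
$\Pr(S\subseteq A)\le(Cx)^S$, and we reach $t$ in $O(r^3)$ halving steps of
weight $Cx$. By Claim~\ref{start}, the hypergraph a.a.s.\ becomes
$\eta_0$-ready at cost
\[
 \bigl(\ee^{r-1+\eps}+O(r^3)\bigr)N=\bigl(\ee^{r-1}+O(r^3)\bigr)N .
\]
Phases 2 and 3 add at most $(1+o(1))N$.

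\section{Lower bounds}\label{lower}

Fix a strategy and a constant $d$, and play $m=dN$ rounds. Edges from different
rounds are regarded as different, and $U_e\subseteq e$ denotes the offer from
which $e$ was made.

\subsection{Counting in order of arrival}\label{online}
Call a set of edges \emph{extendable} if it can be completed to a copy of the
target by adding arbitrary $s$-sets. Suppose that an extendable set of $i$
edges has been built. It leaves at most $(1-i/N)n$ vertices uncovered. A further
edge of a matching contains no covered vertex, and a further edge of a loose
cycle contains at most two. So, whatever the strategy, a given later round
extends the set with conditional probability at most
\[
 p_i=\begin{cases}(1-i/N)^r&\text{for matchings,}\\
 r^2(1-i/N)^{r-2}&\text{for cycles, when }r\ge2.\end{cases}
\]
Since $\prod_{i<N}(1-i/N)=\ee^{-N+o(N)}$, the probability of success is at most
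\begin{equation}\label{first}
 \frac{m^N}{N!}\prod_{i<N}p_i=
 \begin{cases}(d\,\ee^{1-r}+o(1))^N&\text{for matchings,}\\
 (d\,r^2\ee^{3-r}+o(1))^N&\text{for cycles.}\end{cases}
\end{equation}
Thus $\PM(r,s)\ge\ee^{r-1}$, which completes the proof of Theorem~\ref{sharp}.
Likewise $\HC(r,s)\ge\ee^{r-3}/r^2$, the case $r=1$ being trivial.

These bounds suffice for Theorems~\ref{main} and~\ref{cycles} when $\Delta$ is
bounded. From now on, let $\Delta$ exceed a large absolute constant. Then $r$
is large, and $s\le r^{3/2}$ by \eqref{Delta}. We may assume that
$d\ge\ee^{r-3}/r^2$. As $0.9\,\ee>2.4$, this gives
\begin{equation}\label{dense}
 0.9^r\,m\ge2.4^r\,n .
\end{equation}

The offers a.a.s.\ have the following properties.
\begin{itemize}
\item[(P1)] Every $Q\subseteq[n]$ contains at most $2m(|Q|/n)^r+n$ offers.
\item[(P2)] For every $Q\subseteq[n]$, at most $r^2m(|Q|/n)^{r-2}+n$ offers
have at most two vertices outside $Q$.
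\item[(P3)] Every pair of vertices lies in at most two offers.
\end{itemize}
Indeed, a binomial variable with mean $\mu$ exceeds $2\mu+n$ with probability
at most $\ee^{(\ee-1)\mu-2\mu-n}\le\ee^{-n}$. A union bound gives (P1) and
(P2), and a first-moment calculation gives (P3).

We will show that these properties alone limit the number of matchings with
$L=\lfloor n/(20s)\rfloor$ edges, even if all offers are known in advance.

\subsection{Entropy and intersections}
Assume (P1)--(P3). Let $W\subseteq[n]$ have size $w\ge0.9n$, and let $\pi$ be a
probability distribution on the player's edges inside $W$. Write $\av{\cdot}$
for the average over $v\in W$, and define
\[
 \alpha_v=\frac wr\,\pi(v\in U_e),\qquad \gamma_v=\frac ws\,\pi(v\in e),\qquad
 D(\pi)=\ln\bigl(3m(w/n)^r\bigr)-\Ent(\pi),
\]
where $\Ent$ is entropy to base $\ee$. Thus $\av\alpha=\av\gamma=1$. Call $e$
\emph{heavy} if $\pi(e)>1/(s^7w)$, and let $\vartheta$ be the total probability
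of the heavy edges. We measure deviations by
\[
 \Phi(y)=\frac{y^2}{1+|y|}.
\]
This function is even, convex and $1$-Lipschitz. It satisfies
$\Phi(\lambda y)\le\lambda^2\Phi(y)$ for $\lambda\ge1$, and hence
$\Phi(y+y')\le2\Phi(y)+2\Phi(y')$.

\begin{lemma}[entropy]\label{entropy}
We have $D(\pi)\ge0$ and
$r\bigl(\av{\Phi(\alpha-1)}+\vartheta\bigr)\le C(1+D(\pi))$.
\end{lemma}

\begin{proof}
Put $\mu=m(w/n)^r$, so that $\mu\ge2.4^rn$ by \eqref{dense}. By (P1), $\pi$ is
supported on at most $3\mu$ edges, so $D(\pi)\ge0$. There are at most
$s^7n\le3\mu\,2^{-r}$ heavy edges. Therefore
$\Ent(\pi)\le\ln2+\ln(3\mu)-\vartheta r\ln2$, which bounds $r\vartheta$.

Let $\chi=\av{(\alpha-1)^2/(\alpha+1)}\le2$. Put $z_v=2\alpha_v/(1+\alpha_v)$
on $W$ and $z_v=0$ elsewhere. Then $\av z=1-\chi/2$. Also
$\alpha\ln z\ge(\alpha-1)/2$, by $\ln z\ge1-1/z$, so $\av{\alpha\ln z}\ge0$.
Jensen's inequality gives
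\[
 \Ent(\pi)\le\Ent(\pi)+r\av{\alpha\ln z}
 =\sum_e\pi(e)\ln\frac{z^{U_e}}{\pi(e)}\le\ln\sum_ez^{U_e}.
\]
Let $Q$ contain each $v$ independently with probability $z_v/2$. The last sum
is $2^r$ times the expected number of offers inside $Q$. By (P1) and
$\E|Q|^r\le(\E|Q|)^r+r^2n^{r-1}$, it is at most
\[
 2\mu(1-\chi/2)^r+2^{r+1}n\le2\mu\bigl(\ee^{-r\chi/2}+1.2^{-r}\bigr)
 \le4\mu\,\ee^{-r\chi/12}.
\]
Thus $D(\pi)\ge r\chi/12-1$. Finally, $\av{\Phi(\alpha-1)}\le2\chi$.
\end{proof}

Divisibility enters in the next lemma. We attach each vertex of an edge to one
of its offered vertices, and use the fact that the resulting groups have
integer sizes.

\begin{lemma}[intersection]\label{intersect}
Suppose that $\gamma_v\le100$ for all $v$, and let
$\eps=\av{\Phi(\alpha-1)+\Phi(\gamma-1)}$. Two independent edges drawn from
$\pi$ intersect with probability at least
\[
 \frac sw\bigl(r+c\Delta-C-Cr(\eps+\vartheta)\bigr).
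\]
\end{lemma}

\begin{proof}
We may assume that $\vartheta\le1/2$. Conditioning $\pi$ on the edges that are
not heavy changes $\eps$ by at most $4\vartheta$. The original intersection
probability is at least $(1-\vartheta)^2$ times the new one. So it suffices to
prove the bound without $\vartheta$, assuming that $\gamma_v\le200$ and
$\pi(e)\le2/(s^7w)$ for all $v$ and $e$.

Join distinct $v,v'\in W$ if $\pi(v,v'\in e)>1/(sw)$. Since
$\sum_{v'}\pi(v,v'\in e)\le200s^2/w$, this graph has maximum degree at most
$200s^3$. Call $e$ \emph{good} if no two vertices of $U_e$ are within distance
two of each other. At most $w(200s^3)^2$ pairs are this close. By (P3), the
edges that are not good have total probability $O(1/s)$.

Fix a good edge $e$. Partition it into sets $S_u$, for $u\in U_e$, where $S_u$
contains $u$ and all its neighbours in $e$. With $q=s/r$, put
\[
 g_u=|S_u|,\qquad y_u=\frac1q\sum_{v\in S_u}\alpha_v,\qquad
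 \zeta_u=\frac1q\sum_{v\in S_u}\Phi(\alpha_v-1).
\]
Let $f$ be drawn from $\pi$. The event $\{u\in f\}$ has probability
$\gamma_us/w$. The events $\{v\in U_f\}$, for $v\in S_u$, have probabilities
summing to $y_us/w$. For each $u$ select the larger of these two options. This
selects at most $s$ events, each of which implies that $f$ meets $e$. Two
selected events of the second kind occur together with probability at most
$4/(s^7w)$, by (P3). Any other two concern distinct nonadjacent vertices, so
they occur together with probability at most $1/(sw)$. Bonferroni's inequality
gives
\begin{equation}\label{bonf}
 \frac ws\Pr(f\cap e\ne\emptyset)\ge\sum_{u\in U_e}\max\{\gamma_u,y_u\}-1
 \ge\frac12\sum_{u\in U_e}\bigl(\gamma_u+y_u+\Phi(\gamma_u-y_u)\bigr)-1 .
\end{equation}

We need two facts about the sizes $g_u$. The first is
\begin{equation}\label{sizes1}
 \Phi(g_u/q-1)\le8\Phi(y_u-1)+8\zeta_u .
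\end{equation}
If $g_u\le4q$, convexity gives
$\Phi(y_u-g_u/q)\le16\,\Phi\bigl(\frac1{4q}\sum_{v\in S_u}(\alpha_v-1)\bigr)
\le4\zeta_u$, and \eqref{sizes1} follows. Suppose that $g_u>4q$. If
$y_u\ge g_u/(2q)$, then $\Phi(y_u-1)\ge g_u/(8q)$. If not, the mean of
$\alpha_v-1$ on $S_u$ is below $-1/2$, so $\zeta_u\ge g_u/(6q)$. In both cases
\eqref{sizes1} holds, as its left side is at most $g_u/q$.

The second fact is
\begin{equation}\label{sizes2}
 \sum_{u\in U_e}\Phi(g_u/q-1)\ge\frac1{q^2}\sum_{u\in U_e}\Phi(g_u-q)
 \ge\frac{\min\{j,r-j\}}{6q^2}\ge\frac\Delta{12},
\end{equation}
where $s=ar+j$ as in \eqref{Delta}. For the middle inequality, suppose first
that $j\le r/2$. Every integer $g>a$ has $g-q\ge(g-a)/2\ge1/2$, and hence
$\Phi(g-q)\ge(g-a)/6$. Now use $\sum_u(g_u-a)=j$. If $j>r/2$, argue in the same
way with the integers $g\le a$ and $\sum_u(a+1-g_u)=r-j$.

By \eqref{sizes1},
\[
 \Phi(\gamma_u-y_u)\ge\tfrac12\Phi(y_u-1)-\Phi(\gamma_u-1)
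 \ge\tfrac1{16}\Phi(g_u/q-1)-\zeta_u-\Phi(\gamma_u-1).
\]
Put $\varphi(y)=y-\Phi(y)$. Substituting into \eqref{bonf} and using
\eqref{sizes2}, we obtain
\begin{equation}\label{pointwise}
 \frac ws\Pr(f\cap e\ne\emptyset)\ge r+\frac\Delta{384}-1
 +\frac12\sum_{u\in U_e}\varphi(\gamma_u-1)
 +\frac1{2q}\sum_{v\in e}\varphi(\alpha_v-1).
\end{equation}

Since $\varphi\le1$, the right side is at most $3r$ for every $e$. We may
therefore average \eqref{pointwise} over all $e$, good or not, at a loss of
$O(r/s)=O(1)$. As $\av\alpha=\av\gamma=1$, the last two terms have total mean
\[
 \frac r2\bigl\langle2(\alpha-1)(\gamma-1)-\alpha\Phi(\gamma-1)
 -\gamma\Phi(\alpha-1)\bigr\rangle .
\]
Each of the three terms here is $O(\Phi(\alpha-1)+\Phi(\gamma-1))$ at every
vertex. Indeed $\gamma\le200$, the function $\Phi(y)$ is comparable to $y^2$ on
bounded intervals, and $\alpha\le4\Phi(\alpha-1)$ when $\alpha\ge2$. So this
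mean is at least $-Cr\eps$, which proves the lemma.
\end{proof}

\begin{lemma}[counting]\label{count}
If (P1)--(P3) hold, the number of sequences of $L$ pairwise disjoint edges is
at most $\prod_{i<L}\bigl(C\ee^{-c\Delta}\,m\,(1-is/n)^r\bigr)$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists, and let $(e_1,\dots,e_L)$ be a uniformly
random one. Its entries are exchangeable. For $0\le i<L$, let $W_i$ be the set
of $w_i=n-is$ vertices outside $e_1,\dots,e_i$. Let $\pi_i$ be the conditional
law of $e_{i+1}$ given these edges, which is also that of any later entry. Put
$D_i=\E D(\pi_i)\ge0$, and let $\bar D$ be the average of the $D_i$. By the
chain rule for entropy, the number of sequences is
\[
 \ee^{-L\bar D}\prod_{i<L}3m(1-is/n)^r .
\]
We must show that $\bar D\ge c\Delta-C$. Choose $i_*\in[L/4,L/2]$ and
$j\in[3L/4,L)$ with $D_{i_*},D_j\le5\bar D$.

Fix $i<i_*$ and condition on $e_1,\dots,e_i$. Let $\alpha,\gamma,\eps,\vartheta$
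refer to $\pi_i$. Let $\alpha'$ refer to $\pi_j$, with $\alpha'_v=0$ outside
$W_j$. Put $\lambda=(j-i)s/w_i\ge1/100$. For $v\in W_i$, exchangeability gives
\[
 \Pr(v\in W_j)=1-\lambda\gamma_v,\qquad \E\alpha'_v=(1-\lambda)\alpha_v .
\]
The first identity shows that $\gamma_v\le100$. Together they give
\[
 \lambda(\gamma_v-1)=\E\bigl[\alpha'_v-\mathbf 1\{v\in W_j\}\bigr]
 -(1-\lambda)(\alpha_v-1).
\]
By Jensen's inequality and the properties of $\Phi$,
\[
 \sum_{v\in W_i}\Phi(\gamma_v-1)
 \le C\,\E\sum_{v\in W_j}\Phi(\alpha'_v-1)+C\sum_{v\in W_i}\Phi(\alpha_v-1).
\]
Removing the conditioning and applying Lemma~\ref{entropy} to $\pi_i$ and
$\pi_j$, we get
\begin{equation}\label{errors}
 r\,\E(\eps+\vartheta)\le C(1+D_i+D_j).
\end{equation}

The difference $\E\Ent(\pi_i)-\E\Ent(\pi_{i+1})$ is the mutual information of
$e_{i+1}$ and $e_{i+2}$ given $e_1,\dots,e_i$. Their conditional joint law has
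both marginals $\pi_i$ and is supported on disjoint pairs. If $\beta$ is the
probability that two independent edges from $\pi_i$ intersect, then this law
has relative entropy at least $-\ln(1-\beta)\ge\beta$ with respect to
$\pi_i\times\pi_i$. Lemma~\ref{intersect} and \eqref{errors} now give
\[
 D_{i+1}-D_i\ge r\ln\Bigl(1-\frac s{w_i}\Bigr)+\E\beta
 \ge\frac s{w_i}\bigl(c\Delta-C(1+D_i+D_j)\bigr).
\]
Here $s/w_i$ lies between $1/(21L)$ and $1/(19L)$. Summing over $i<i_*$ yields
$5\bar D\ge c\Delta-C(1+\bar D)$, as required.
\end{proof}

\subsection{Combining the two counts}
Let $L'=L$ for matchings and $L'=2L$ for cycles. We claim that, under
(P1)--(P3), the number of extendable sets of $L'$ edges is at most
\[
 B=(C\ee^{-c\Delta})^L\,\frac{m^{L'}}{L'!}\prod_{i<L'}p_i ,
\]
with $p_i$ as in Section~\ref{online}. For matchings this is
Lemma~\ref{count}. For cycles, an extendable set of $2L$ edges is a disjoint
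union of loose paths, so it contains a matching of size $L$. Choose that
matching using Lemma~\ref{count}, noting that $(1-is/n)^r\le p_i$. Then add the
other $L$ edges one at a time, in any of $L!$ orders. When $i<2L$ edges are
present, (P2) and \eqref{dense} leave at most $mp_i+n\le2mp_i$ choices for the
next. Since $(L!)^{-2}\le4^L/(2L)!$, the claim follows.

As the process runs, record the extendable sets of $L'$ edges when they are
completed, stopping after $\lfloor B\rfloor$ of them. Given the history up to
its completion, a recorded set has in expectation at most
$\frac{m^{N-L'}}{(N-L')!}\prod_{L'\le i<N}p_i$ extensions to the target by later
edges. If (P1)--(P3) hold, the earliest $L'$ edges of every copy of the target
form a recorded set. So the probability of success is at most
\[
 o(1)+2^N(C\ee^{-c\Delta})^L\,\frac{m^N}{N!}\prod_{i<N}p_i .
\]
We have $N/50\le L\le N$. By \eqref{first}, for a sufficiently small absolute
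$c>0$, this tends to $0$ when $d<c\,\ee^{r+c\Delta}$ for matchings, and when
$d<c\,r^{-2}\ee^{r+c\Delta}$ for cycles. This completes the proofs of
Theorems~\ref{main} and~\ref{cycles}.

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics}, 194:795--815, 2021.

\bibitem{BMPR}
N.~Behague, T.~Marbach, P.~Pra\l{}at, and A.~Ruci\'nski.
Subgraph games in the semi-random graph process and its generalization to
hypergraphs.
\emph{Electronic Journal of Combinatorics}, 31(3):\#P3.30, 2024.

\bibitem{BPR}
N.~Behague, P.~Pra\l{}at, and A.~Ruci\'nski.
Creating subgraphs in semi-random hypergraph games.
\emph{Electronic Journal of Combinatorics}, 33(1):\#P1.22, 2026.

\bibitem{BGHK}
O.~Ben-Eliezer, L.~Gishboliner, D.~Hefetz, and M.~Krivelevich.
Very fast construction of bounded-degree spanning graphs via the semi-random
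graph process.
In \emph{Proceedings of SODA}, 2020.

\bibitem{BHKPSS}
O.~Ben-Eliezer, D.~Hefetz, G.~Kronenberg, O.~Parczyk, C.~Shikhelman, and
M.~Stojakovi\'c.
Semi-random graph process.
\emph{Random Structures \& Algorithms}, 56:648--675, 2020.

\bibitem{CFMR}
C.~Cooper, A.~Frieze, M.~Molloy, and B.~Reed.
Perfect matchings in random $r$-regular, $s$-uniform hypergraphs.
\emph{Combinatorics, Probability and Computing}, 5:1--14, 1996.

\bibitem{DK}
P.~Devlin and J.~Kahn.
Perfect fractional matchings in $k$-out hypergraphs.
\emph{Electronic Journal of Combinatorics}, 24(3):\#P3.60, 2017.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Annals of Mathematics}, 194:475--495, 2021.

\bibitem{FGMPS}
A.~Frieze, P.~Gao, C.~MacRury, P.~Pra\l{}at, and G.~B. Sorkin.
Building Hamiltonian cycles in the semi-random graph process in less than $2n$
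rounds.
\emph{European Journal of Combinatorics}, 126:104122, 2025.

\bibitem{GMP}
P.~Gao, C.~MacRury, and P.~Pra\l{}at.
Perfect matchings in the semirandom graph process.
\emph{SIAM Journal on Discrete Mathematics}, 36:1274--1290, 2022.

\bibitem{KNP}
J.~Kahn, B.~Narayanan, and J.~Park.
The threshold for the square of a Hamilton cycle.
\emph{Proceedings of the American Mathematical Society}, 149:3201--3208, 2021.

\bibitem{KKO}
F.~Knox, D.~K\"uhn, and D.~Osthus.
Edge-disjoint Hamilton cycles in random graphs.
\emph{Random Structures \& Algorithms}, 46:397--445, 2015.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Advances in Mathematics}, 445, 2024.

\bibitem{MPS}
M.~Molloy, P.~Pra\l{}at, and G.~B. Sorkin.
Perfect matchings and loose Hamilton cycles in the semirandom hypergraph model.
\emph{Random Structures \& Algorithms}, 66(2):e21270, 2025. arXiv:2401.00559.

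\bibitem{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik.
A second moment proof of the spread lemma.
arXiv:2209.11347, 2022.

\bibitem{Rad}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
\emph{Journal of Combinatorial Theory, Series A}, 77:161--164, 1997.

\bibitem{SSS}
A.~Sah, M.~Sawhney, and M.~Simkin.
Threshold for Steiner triple systems.
\emph{Geometric and Functional Analysis}, 33:1141--1172, 2023.

\bibitem{Spiro}
S.~Spiro.
A smoother notion of spread hypergraphs.
arXiv:2106.11882, 2021.

\end{thebibliography}

\end{document}
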